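\documentclass{amsart}

\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{mathpazo}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ggot}{\mathfrak{G}}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\mean}{mean}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On harmonic immersions of finite total curvature]
{On harmonic immersions of finite total curvature in $\R^3$: a short proof of the Alarc\'on--L\'opez theorem}
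\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C43; 53C42, 30F15}
\keywords{Harmonic immersion, finite total curvature, Bochner formula, Gauss map}

\begin{abstract}
We give a short proof of the theorem of Alarc\'on and L\'opez on complete harmonic immersions of finite total curvature in $\R^3$. Besides textbook material, it uses only Huber's theorem and a lemma of Osserman, the two ingredients of the classical proof for minimal surfaces. We also show that the characterization by finite planes needs the hypothesis of finite topology, which is implicit in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

A conformal immersion of a Riemann surface in $\R^3$ is minimal exactly when its coordinates are harmonic. If it is complete and has finite total curvature, then it is given by meromorphic data on a compact Riemann surface (Osserman \cite{O}), and its total curvature is determined by its genus and the multiplicities of its ends (Jorge and Meeks \cite{JM}). Harmonic immersions that need not be conformal were studied by Klotz Milnor \cite{KM} and by Jensen and Rigoli \cite{JR}, among others. Alarc\'on and L\'opez \cite{AL} extended the theory of finite total curvature to them.

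We recall the terminology of \cite{AL}. Let $X:M\to\R^3$ be a harmonic immersion of an open Riemann surface, with Gauss map $\Ggot$, Gauss curvature $\Kcal$, second fundamental form $\sigma$ and area element $dS$. It has {\em finite total curvature} (FTC) if $\int_M\|\sigma\|^2dS<\infty$, and it is {\em flat} if $\Ggot$ is constant. It is {\em QC} if $\Ggot$ is quasiconformal, that is, if the dilatation of $d\Ggot$ in the conformal charts of $M$ is bounded on the set where $d\Ggot\ne0$. It is {\em algebraic} if $M=\overline M-\{Q_1,\dots,Q_k\}$ for a compact Riemann surface $\overline M$, and $\partial X$ is meromorphic on $\overline M$ with a pole at every $Q_j$. The order of this pole is written $I_{Q_j}+1$. Lastly, a plane $\Pi$ is {\em finite} for $X$ if $X^{-1}(\Pi)$ has finitely many components and contains only finitely many points at which $X$ is tangent to $\Pi$.

Our aim is a simpler proof of the main theorem of \cite{AL}.

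\begin{quote}
{\bf Theorem I} (Alarc\'on--L\'opez).
{\em For a complete harmonic immersion $X:M\to\R^3$ of an open Riemann surface, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $X$ has FTC.
\item $X$ is algebraic and $\Ggot$ has a continuous extension to $\overline M$.
\item $X$ is algebraic and QC.
\item $M$ has finite topology, $X$ is QC and has two non-parallel finite planes, and either $\|\sigma\|$ is bounded or $X$ is proper.
\end{enumerate}
When these conditions hold:
\begin{enumerate}[\rm (a)]
\item Unless $X$ is flat, $\Ggot:\overline M\to\Sp^2$ is a finitely branched covering. Its number of sheets $\Deg(\Ggot)$, taken to be $0$ in the flat case, and the genus $\Gen(M)$ satisfy
\[
\int_M\Kcal\,dS=-4\pi\Deg(\Ggot)=-2\pi\Big(2\Gen(M)-2+\sum_{j=1}^k(I_{Q_j}+1)\Big).
\]
\item $X$ is proper. As $R\to\infty$, the surfaces $X/R$ converge smoothly, away from the origin, to the $k$ planes $\Ggot(Q_j)^\perp$ through the origin, with multiplicities $I_{Q_j}\ge1$.
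\end{enumerate}}
\end{quote}

Finite topology does not appear in the wording of (iv) in the introduction of the arXiv version of \cite{AL}. The result proved there, in \S4.1, concerns annular ends, and the hypothesis cannot be omitted: Scherk's singly periodic surface would be a counterexample (Remark \ref{re:scherk}).

The original proof is the only one we know of. To pass from (i) to (ii) it combines Huber's theorem \cite{Hu} with White's theorem on surfaces with square integrable second fundamental form \cite{Wh}, the Jorge--Meeks description of ends \cite{JM}, the Meeks--P\'erez theorem on level sets of harmonic functions \cite{MP}, and Picard's theorem. Condition (iii) is treated by factorizing quasiconformal maps. Condition (iv) requires \cite{MP} again, results of Xavier, and the boundary theorems of Privalov, Marcinkiewicz--Zygmund and Spencer. Of these tools we keep only Huber's theorem, and we add one classical lemma of Osserman. Three short arguments replace the rest.

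\begin{itemize}
\item If $a,b$ are the singular values of $dX$, then $(a+b)^2|dz|^2$ is a complete metric with curvature form $\Kcal\,dS$ which is {\em conformal on $M$}. So Huber's theorem applies to $M$ itself, and $X$ is algebraic as soon as $\Kcal$ is integrable (Proposition \ref{pro:alg}).
\item At a pole of $\partial X$ with degenerate leading coefficient, the maximum principle makes $\Ggot$ oscillate on every small loop around the pole (Lemma \ref{lem:loops}). This settles (i) and (ii) together.
\item A harmonic function $u$ whose zero set is a finite graph satisfies $|u|\le e^h$ on each annular end, for an explicit superharmonic function $h\ge0$ (Lemma \ref{lem:major}). Condition (iv) is then handled by the maximum principle, without boundary values.
\end{itemize}

Several ingredients are borrowed. The curvature identity in the first item is the Bochner formula for harmonic maps between surfaces \cite{SY}, and the associated metric is a familiar tool for harmonic diffeomorphisms \cite{Wa}. Once this metric is available, the proof of Proposition \ref{pro:alg} is the one used for minimal surfaces \cite{CO,O}. Lemma \ref{lem:dil} is known \cite{Ka,AL}. Our regular ends are those in condition (iii) of \cite[Theorem 4.4]{AL}, and the deduction of (a) and (b) from regularity stays close to \cite{AL}. The division of an end into sectors in Lemma \ref{lem:major}, and the second conclusion of that lemma, come from \cite{MP}. The maximum principle argument in Theorem \ref{th:planes} is in the spirit of Omori \cite{Om}. All of these steps are proved below.

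Section \ref{sec:prelim} contains the local formulas and the results we quote. Section \ref{sec:ftc} proves the equivalence of (i), (ii) and (iii), together with (a) and (b). Section \ref{sec:planes} deals with (iv).

\section{Harmonic immersions}\label{sec:prelim}

From now on $X:M\to\R^3$ is a harmonic immersion of a connected open Riemann surface. We write $\D$ for the unit disc and $\D^*=\D-\{0\}$. The Euclidean product $\langle\,,\rangle$ is extended to $\C^3$ bilinearly.

\subsection{Gauss map and curvature}
The form $\Phi=2\partial X$ is holomorphic and $dX=\Re\Phi$. In a conformal chart $z=x+iy$ we write $\Phi=\phi\,dz$, so that $\phi=X_x-iX_y$. Let $a\ge b>0$ be the singular values of $dX$ in this chart. Then $\|\phi\|^2=a^2+b^2$, $dS=ab\,dx\,dy$, and
\begin{equation}\label{eq:gauss}
\Ggot=\frac{\Im\phi\times\Re\phi}{\|\Im\phi\times\Re\phi\|},\qquad
\frac{ab}{a^2+b^2}=\frac{\|\Im\phi\times\Re\phi\|}{\|\phi\|^2}.
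\end{equation}
If $\phi$ is multiplied by a non-zero complex number, both right-hand sides are unchanged, and its real and imaginary parts remain a basis of the tangent plane.

\begin{lemma}\label{lem:dil}
One has $\Kcal\le0$. A non-flat $X$ is QC if and only if $a/b$ is bounded.
\end{lemma}
\begin{proof}
View $dX$ and $d\Ggot$ as maps from $\R^2$ to the tangent plane. The matrix $-(dX)^Td\Ggot$ of $\sigma$ is symmetric and has trace $\langle X_{xx}+X_{yy},\Ggot\rangle=0$, so it is a multiple of a reflection. Hence $\Kcal\le0$, and $d\Ggot$ has dilatation $a/b$ wherever it is not zero. If $X$ is not flat, such points are dense by analyticity.
\end{proof}

Put $\lambda=a+b$. Then $\lambda^2|dz|^2$ does not depend on the chart, it dominates the metric induced by $X$, and $\|\phi\|\le\lambda\le\sqrt2\,\|\phi\|$.

\begin{lemma}[Bochner formula]\label{lem:bochner}
The conformal metric $\lambda^2|dz|^2$ is smooth and has the same curvature form as the induced metric:
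\[
-\Delta\log\lambda\;dx\,dy=\Kcal\,dS.
\]
\end{lemma}
\begin{proof}
Take a local positive orthonormal tangent frame $e_1,e_2$, and put $e=e_1+ie_2$ and $\omega=\langle de_1,e_2\rangle$. The tangential part of $de$ is $-i\omega e$, and $d\omega=-\Kcal\,dS$ by the Gauss equation. The linear map $\langle dX,e\rangle=\alpha\,dz+\beta\,d\bar z$ preserves orientation, so its singular values $a,b$ are $|\alpha|\pm|\beta|$. Thus $\lambda=2|\alpha|=|\langle\phi,e\rangle|$ is smooth, and after rotating the frame we have $\lambda=\langle\phi,e\rangle$. Since $\phi$ is holomorphic and tangent,
\[
\bar\partial\lambda=\langle\phi,\bar\partial e\rangle=-i\lambda\,\omega^{0,1}.
\]
As $\omega$ is real, $\omega=i(\bar\partial-\partial)\log\lambda$. Therefore $d\omega=\Delta\log\lambda\;dx\wedge dy$.
\end{proof}

\subsection{Two classical results}
We quote the following.
\begin{itemize}
\item[(H)] (Huber \cite{Hu}.) An open Riemann surface carrying a complete smooth conformal metric with integrable Gauss curvature is biholomorphic to a compact Riemann surface minus a finite set.
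\item[(O)] (Osserman \cite[\S9]{O}.) Let $f$ be holomorphic and nowhere zero on $\D^*$. If $\int_\gamma|f||dz|=\infty$ for every path $\gamma$ tending to $0$, then $f$ is meromorphic at $0$.
\end{itemize}
We also use basic facts on subharmonic functions, for which see \cite[Chapters 2 and 3]{Ra}. For a finite positive measure $\mu$ on $\overline\D$, the potential
\[
P_\mu(z)=\frac1{2\pi}\int\log\frac2{|z-\zeta|}\,d\mu(\zeta)
\]
satisfies $P_\mu\ge0$ on $\overline\D$ and $\Delta P_\mu=-\mu$. By Fubini's theorem, $\nabla P_\mu$ is integrable on $\D$, and the mean of $P_\mu$ over a disc of radius $\delta$ in $\D$ is $O(\log(1/\delta))$ as $\delta\to0$, uniformly in the center.

\section{Harmonic immersions of finite total curvature}\label{sec:ftc}

We first show that the Weierstrass form $\Phi$ is meromorphic, and then examine its leading coefficient at each pole.

\begin{proposition}\label{pro:alg}
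If $X$ is complete and $\int_M|\Kcal|\,dS<\infty$, then $X$ is algebraic.
\end{proposition}
\begin{proof}
The metric $\lambda^2|dz|^2$ is complete, and its curvature is integrable by Lemma \ref{lem:bochner}. By (H), $M=\overline M-\{Q_1,\dots,Q_k\}$. Work in a coordinate disc $\D$ centered at some $Q_j$, and let $\mu=-\Kcal\,dS$ on $\D^*$. By Lemma \ref{lem:bochner}, $\log\lambda+P_\mu$ is harmonic on $\D^*$. So it equals $c\log|z|+\Re F$, with $c\in\R$ and $F$ holomorphic on $\D^*$. For an integer $m\le c$ we get
\[
\|\phi\|\le\lambda\le|z^me^F|.
\]
By completeness and (O), $z^me^F$ is meromorphic at $0$, and hence so is $\phi$. Completeness forces $\phi$ to have a pole there.
\end{proof}

Let $X$ be algebraic, let $Q$ be one of the points $Q_j$, and put $I=I_Q$. In a chart centered at $Q$,
\[
\phi(z)=z^{-I-1}\psi(z),\qquad\text{with $\psi$ holomorphic and $\psi(0)\ne0$.}
\]

\begin{definition}
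The end $Q$ is {\em regular} if $\Re\psi(0)$ and $\Im\psi(0)$ are linearly independent.
\end{definition}

\begin{lemma}\label{lem:reg}
Let $Q$ be a regular end. Then $\Ggot$ extends real analytically across $Q$. Near $Q$, the functions $a/b$ and $\|\sigma\|$ are bounded and $\|\sigma\|^2dS$ is integrable. Moreover $I\ge1$ and
\begin{equation}\label{eq:exp}
X(z)=\Re(vz^{-I})+o(|z|^{-I}),\qquad v=-\psi(0)/I.
\end{equation}
\end{lemma}
\begin{proof}
Replacing $\phi$ by $\psi$ in \eqref{eq:gauss} gives the claims on $\Ggot$ and $a/b$. Since $\Re\Phi$ is exact, the residue of $\Phi$ at $Q$ is a real vector. As $\psi(0)$ is not real, $I\ge1$, and integration gives \eqref{eq:exp}. Finally, $b\to\infty$ at $Q$, while $\|\sigma\|\le|\nabla\Ggot|/b$ and $\|\sigma\|^2dS\le(a/b)|\nabla\Ggot|^2dx\,dy$.
\end{proof}

\begin{lemma}\label{lem:loops}
Let $X$ be algebraic. Suppose that there are Jordan curves $c_n\subset M$, surrounding the end $Q$ and shrinking to it, such that the diameter of $\Ggot(c_n)$ tends to $0$. Then $Q$ is regular.
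\end{lemma}
\begin{proof}
Otherwise $\psi(0)$ is a complex multiple of a real unit vector $w$. The map $\chi=\psi/\langle\psi,w\rangle$ is holomorphic near $0$, with $\chi(0)=w$ and $\langle\Im\chi,w\rangle\equiv0$. For $z\ne0$, the vectors $\Re\chi$ and $\Im\chi$ form a basis of the tangent plane. Along a subsequence, the sets $\Ggot(c_n)$ converge to a single point $\nu$, and $\nu\perp w$ because $\Re\chi\to w$.

The harmonic function $\langle\Im\chi,\nu\times w\rangle$ vanishes at $0$. By the maximum principle it vanishes at some point $p_n\in c_n$. The non-zero tangent vector $\Im\chi(p_n)$ is then orthogonal to $w$ and to $\nu\times w$, so it is parallel to $\nu$. Thus $\Ggot(p_n)\perp\nu$, which contradicts $\Ggot(p_n)\to\nu$.
\end{proof}

\begin{theorem}\label{th:equiv}
If $X$ is complete, each of the conditions {\rm (i)}, {\rm (ii)}, {\rm (iii)} of Theorem I is equivalent to
\begin{itemize}
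\item[\rm (R)] $X$ is algebraic and all its ends are regular.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:dil} and \ref{lem:reg}, (R) implies (i), (ii) and (iii). Lemma \ref{lem:loops}, applied to small circles, gives (ii) $\Rightarrow$ (R).

Assume (i). Since $2|\Kcal|\le\|\sigma\|^2$, Proposition \ref{pro:alg} shows that $X$ is algebraic. Now apply (H) to the induced metric, with its own conformal structure. It gives, on a neighborhood of each end $Q$, an isothermal coordinate $\zeta\in\D^*$ for that metric which tends to $0$ at $Q$. Let $\ell(t)$ be the length of the image of $\{|\zeta|=t\}$ under $\Ggot$. By the Cauchy--Schwarz inequality and the conformal invariance of the Dirichlet integral,
\[
\int_0^1\ell(t)^2\,\frac{dt}t\le2\pi\int_M\|\sigma\|^2dS<\infty.
\]
So $\ell(t_n)\to0$ for some sequence $t_n\to0$, and Lemma \ref{lem:loops} gives (R).

Assume (iii). If $X$ is flat then (i) holds, and we are done. Otherwise $a/b$ is bounded by Lemma \ref{lem:dil}. By \eqref{eq:gauss}, $\|\Im\psi\times\Re\psi\|/\|\psi\|^2$ stays away from $0$ at each end, which gives (R).
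\end{proof}

\begin{corollary}\label{co:geom}
If $X$ is complete and has FTC, then statements {\rm (a)}, {\rm (b)} and {\rm (iv)} of Theorem I hold.
\end{corollary}
\begin{proof}
All ends are regular by Theorem \ref{th:equiv}.

(a) Suppose that $X$ is not flat. Take a chart $z$ centered at a point $P\in\overline M$, and put $\psi=\phi$ if $P\in M$. Rotate so that $\Ggot(P)=(0,0,1)$. Then $\psi_3$ has a zero of finite order $n\ge1$ at $P$, and after a holomorphic change of variable $\psi_3=-z^n$. For small $z$, the formula $A_z\xi=\xi_1\psi_1(z)+\xi_2\psi_2(z)$ defines a real linear isomorphism $A_z:\R^2\to\C$. In the chart $\xi=(\Ggot_1,\Ggot_2)/\Ggot_3$ of the sphere, the identity $\langle\Ggot,\psi\rangle=0$ reads $A_z\xi=z^n$. Hence
\[
A_0\xi=A_0A_z^{-1}(z^n)=z^n(1+\varepsilon(z)),\qquad\varepsilon=O(|z|),\quad d\varepsilon=O(1).
\]
This is the $n$-th power of $z(1+\varepsilon)^{1/n}$, which is a $C^1$ diffeomorphism near $0$. So $\Ggot$ is a branched covering with local degree $n$ at $P$. It has finitely many branch points because $\overline M$ is compact.

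The absolute value of the Jacobian of $\Ggot$ is $-\Kcal$, so $\int_M\Kcal\,dS=-4\pi\Deg(\Ggot)$. Choose $\nu\in\Sp^2$ so that neither $\nu$ nor $-\nu$ is the image of a branch point or of an end. The meromorphic form $\langle\Phi,\nu\rangle$ has a pole of order $I_{Q_j}+1$ at $Q_j$. Its zeros are the $2\Deg(\Ggot)$ points of $\Ggot^{-1}(\{\pm\nu\})$, and they are simple because $n=1$ there. Therefore
\[
2\Deg(\Ggot)-\sum_j(I_{Q_j}+1)=2\Gen(M)-2.
\]
If $X$ is flat, the same count works with any $\nu\ne\pm\Ggot$.

(b) In \eqref{eq:exp}, the vectors $\Re v$ and $\Im v$ form a basis of $\Ggot(Q)^\perp$. So $\|X\|$ is comparable to $|z|^{-I}$ near $Q$, and $X$ is proper. As $t\to0^+$, the harmonic maps $t^IX(tz)$ converge to $\Re(vz^{-I})$ locally uniformly on $\C-\{0\}$, hence smoothly. The limit is an $I$-sheeted covering of $\Ggot(Q)^\perp-\{0\}$.

(iv) Only the finite planes remain to be found. Take any $\nu\in\Sp^2$ different from all the $\pm\Ggot(Q_j)$, and put $u=\langle X,\nu\rangle$. The form $\partial u$ is meromorphic and non-zero, so $u$ has finitely many critical points. At each end, $t^Iu(te^{i\theta})$ converges in $C^1$, as a function of $\theta$, to $\Re(\langle v,\nu\rangle e^{-iI\theta})$, which has $2I$ simple zeros. So $u^{-1}(0)$ consists of $2I$ arcs near that end. Being closed and locally connected, $u^{-1}(0)$ has only finitely many components meeting a given compact set. Thus the plane $\nu^\perp$ is finite.
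\end{proof}

\begin{remark}
Connor, Li and Weber \cite{CLW} proved that $\int_M\Kcal\,dS$ equals the last expression in (a) for every algebraic $X$, even with irregular ends. Proposition \ref{pro:alg} is a converse for complete immersions. Their formula also follows from Lemma \ref{lem:bochner}. Indeed, $\log\lambda+(I+1)\log|z|$ is bounded and subharmonic near an end, so its flux through $\{|z|=t\}$ tends to $0$ with $t$. The Gauss--Bonnet theorem for $\lambda^2|dz|^2$ then gives the formula.
\end{remark}

\section{Finite planes}\label{sec:planes}

It remains to show that (iv) implies (iii). We identify an annular end of $M$ conformally with $A=\{r<|z|\le1\}$, where $0\le r<1$. To {\em shrink} $A$ means to replace it by $\{r<|z|\le r'\}$ for some $r'>r$, and to rescale $z$.

\begin{lemma}\label{lem:major}
Let $u$ be a harmonic function on $M$ whose zero set has finitely many components and contains finitely many critical points of $u$. Let $A$ be an annular end of $M$.
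\begin{enumerate}[\rm (1)]
\item After shrinking $A$, there is a continuous superharmonic function $h\ge0$ on $A$ with $|u|\le e^h$.
\item If $r=0$, then $\partial u$ is meromorphic at $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $u^{-1}(0)$ is a properly embedded graph with finitely many vertices and edges. Outside a compact set it consists of finitely many disjoint proper rays without critical points. Take a circle far out in $A$ and transverse to the rays, and push it past the finitely many discs cut off by arcs of rays that return to it. The resulting Jordan curve bounds a smaller end $E$, in which $u^{-1}(0)$ consists of $n$ disjoint rays starting on $\partial E$. The number $n$ is even because $u$ changes sign across each ray.

We first construct a single valued substitute $\tau$ for the harmonic conjugate of $u$. If $n=0$, put $\tau=0$. Otherwise the rays divide $E$ into $n$ closed simply connected sectors. Let $D$ be one of them, with sides $\gamma$ and $\gamma'$, both oriented towards the end. Since $u$ does not change sign in $D$ and $\nabla u\ne0$ on the sides, a conjugate $u^*$ of $u$ on $D$ increases along one side and decreases along the other. Given $T>0$, let $t$ be the function of the form $\pm u^*+\text{const}$ on $D$ that increases along $\gamma$ from the initial value $-T$. Define $t'$ in the same way from $\gamma'$. Then $t+t'$ is constant, $t$ decreases along $\gamma'$, and $t'$ decreases along $\gamma$. So we can fix $T$ so large that, in every sector,
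\begin{equation}\label{eq:T}
t+t'<0\ \text{ on }D,\qquad t<0\ \text{ on }\gamma',\qquad t'<0\ \text{ on }\gamma.
\end{equation}
Put $\tau=\max\{0,t,t'\}$ on $D$. By \eqref{eq:T}, near any point of $D$ the function $\tau$ is the positive part of $t$ or of $t'$, and near $\gamma$ it is $t^+$. The two functions $t$ attached to $\gamma$ in the adjacent sectors continue each other harmonically across $\gamma$. Thus $\tau$ is well defined and locally Lipschitz on $E$.

Now set
\[
\rho=\sqrt{(1+|u|)^2+\tau^2},\qquad L(x,y)=\tfrac12\log\big((1+x)^2+(y^+)^2\big).
\]
Near each interior point of $E$ we have $\log\rho=L(|u|,t)$ for some local conjugate $t$ of $\pm u$. On $\{x>-1\}$, the function $L$ is $C^1$, harmonic for $y>0$ and concave for $y<0$, so it is superharmonic. Hence $\log\rho$ is superharmonic off the rays. Near a ray, $(u,t)$ are conformal coordinates, and the jump of the normal derivative contributes to $\Delta\log\rho$ the measure
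\[
2L_x(0,t)\,dt=\frac{2\,dt}{1+(t^+)^2}
\]
along the ray. Its mass is at most $2T+\pi$, since $t$ increases from $-T$. So $\Delta\log\rho\le\mu$, where $\mu$ is the sum of these $n$ finite measures. The potential $P_\mu$ is continuous inside $E$, because $\mu$ has locally bounded density on smooth arcs. Therefore $h=\log\rho+P_\mu$ satisfies (1).

Let $r=0$. Being non-negative, $h$ extends superharmonically across $0$. By the Riesz decomposition, near $0$ it is a harmonic function plus the potential of a finite measure. It follows that $\nabla\log\rho=\nabla h-\nabla P_\mu$ is integrable near $0$. It also follows that $\mean_Bh=O(\log(1/|z|))$, where $B$ is the disc with center $z$ and radius $|z|/2$. Since $\nabla u$ and $\nabla t$ are orthogonal and of equal length,
\[
|\nabla u|=|\nabla\rho|\le e^h|\nabla\log\rho|\qquad\text{almost everywhere.}
\]
The subharmonicity of $\log|\nabla u|$ and Jensen's inequality now give, for small $z$,
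\[
\log|\nabla u(z)|\le\mean_Bh+\log\big(\mean_B|\nabla\log\rho|\big)\le C\log\frac1{|z|}.
\]
So the holomorphic function $u_z$ has at most a pole at $0$.
\end{proof}

\begin{theorem}\label{th:planes}
Let $X$ be complete, non-flat and QC, with two non-parallel finite planes. Assume that $\|\sigma\|$ is bounded or that $X$ is proper. Then every annular end of $M$ is conformally a punctured disc, and $\Phi$ has a pole at the puncture.
\end{theorem}
\begin{proof}
Let $u_1,u_2$ be affine equations of the two planes, composed with $X$. Every tangent plane of $X$ contains a unit vector orthogonal to the line where the two planes meet. So $|\nabla u_1|^2+|\nabla u_2|^2\ge c\,b^2$ for a constant $c>0$. As $a/b$ is bounded by Lemma \ref{lem:dil}, we may multiply the $u_j$ by a constant to obtain
\begin{equation}\label{eq:two}
\|\phi\|^2\le|\nabla u_1|^2+|\nabla u_2|^2.
\end{equation}
Put $q=u_1^2+u_2^2$. By \eqref{eq:two}, $q-\|X-x_0\|^2$ is subharmonic for every $x_0\in\R^3$.

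Next, there is $\delta>0$ such that every $p\in M$ has a relatively compact open neighborhood $U_p$ with
\begin{equation}\label{eq:delta}
\|X-X(p)\|\ge\delta\quad\text{on }\partial U_p.
\end{equation}
If $X$ is proper, take $U_p=\{\|X-X(p)\|<1\}$ and $\delta=1$. If $\|\sigma\|\le\kappa$, take the intrinsic ball of radius $1/\kappa$, which is relatively compact by completeness. Unit speed geodesics have acceleration at most $\kappa$ in $\R^3$, so Taylor's formula gives \eqref{eq:delta} with $\delta=1/(2\kappa)$.

Let $A$ be an annular end, and suppose that $r>0$. Shrink $A$ so that Lemma \ref{lem:major}(1) provides functions $h_1,h_2$ for $u_1,u_2$. Then $h=2h_1+2h_2+1$ is positive and superharmonic, and $q\le e^h$. For small $\epsilon>0$, the subharmonic function
\[
w=\frac{\log|z|}{\log r}-\epsilon h
\]
is positive somewhere in $A$. It is negative on $\partial A$, and $w\le1-\epsilon h$. So $\Omega=\{w>0\}$ is a non-empty open subset of $M$, with $w=0$ on $\partial\Omega$ and $q\le e^{1/\epsilon}$ on $\overline\Omega$. For a large constant $C$, the bounded function $f=Cw+q$ on $\overline\Omega$ therefore satisfies $\sup_\Omega f>\sup_{\partial\Omega}f$. Choose $p\in\Omega$ with
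\[
f(p)>\sup_{\partial\Omega}f\qquad\text{and}\qquad f(p)>\sup_\Omega f-\delta^2.
\]
The function $f-\|X-X(p)\|^2$ is subharmonic on the relatively compact open set $U_p\cap\Omega$, and it equals $f(p)$ at $p$. By \eqref{eq:delta} and the choice of $p$, it is smaller than $f(p)$ on the whole boundary of that set. This contradicts the maximum principle.

Hence $r=0$. By Lemma \ref{lem:major}(2) and \eqref{eq:two}, $\Phi$ is meromorphic at $0$. It has a pole there by completeness.
\end{proof}

\begin{proof}[Proof of Theorem I]
By Theorem \ref{th:equiv} and Corollary \ref{co:geom}, conditions (i), (ii) and (iii) are equivalent and imply (iv), (a) and (b). Assume (iv). If $X$ is flat, (i) is trivial. Otherwise, since $M$ is the union of a compact set and finitely many annular ends, Theorem \ref{th:planes} shows that $X$ is algebraic. So (iii) holds.
\end{proof}

\begin{remark}\label{re:scherk}
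Finite topology is necessary in (iv). Scherk's surface
\[
\{\sin x_3=\sinh x_1\sinh x_2\}
\]
is minimal and properly embedded, so its inclusion in $\R^3$ is a complete QC harmonic immersion. It is periodic and not flat, so it does not have FTC. The plane $\{x_3=0\}$ meets it in two lines. The plane $\{x_3=x_1\}$ meets it in the line $x_1=0$ and the smooth curve $\sinh x_2=\sin x_1/\sinh x_1$. In each case the only point of tangency is the single point where the two curves cross. So both planes are finite.
\end{remark}

\end{document}
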